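\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Question}[Lemma]{Question}

\title{On the optimal rate of aggregation from empirical risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The aggregate with exponential weights (AEW) combines $M$ functions using only their empirical risks. In bounded regression with random design it is optimal in expectation at a large constant temperature, but no temperature makes it optimal in probability. We determine what can be achieved in probability by \emph{any} rule that turns empirical risks into convex weights.

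We prove three results, for sample size $n$ and confidence $1-\delta$. First, a fixed mixture of AEWs over the temperatures $T,2T,4T,\ldots$ has excess risk of order at most $(\log M)/n+\sqrt{\log(1/\delta)/n}$, without a Bernstein condition. The slow term does not depend on the dictionary, and no single temperature has this property. Second, the minimax rate over all rules based on empirical risks is
\[
\frac{\log M}{n}+\min\bigg\{\frac{M\log(1/\delta)}{n},\sqrt{\frac{\log(1/\delta)}{n}}\bigg\},
\]
truncated at $1$, for all $n$, all $M\ge2$ and all $\delta$ below an absolute constant. Third, if the empirical risks are reported separately on a fixed number $K\ge2$ of blocks, the minimax rate for large $M$ and $n$ is $\delta^{-2/(K-1)}(\log M)/n$. Two numbers per function thus restore the optimal rate at each fixed confidence. To obtain the optimal dependence on $\delta$ as well, order $\log(1/\delta)$ blocks are necessary and sufficient.
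\end{abstract}

\section{Introduction and main results}

Let $Z=(X,Y)$ have law $P$, with $Y\in[0,1]$, and let $S=(Z_1,\ldots,Z_n)$ consist of independent copies of $Z$. The quadratic risk of a function $f$ and its empirical risk are
\[
R(f)=\E(Y-f(X))^2,\qquad R_n(f)=\frac1n\sum_{i=1}^n(Y_i-f(X_i))^2.
\]
A \emph{dictionary} is a list $F=(f_1,\ldots,f_M)$ of functions with values in $[0,1]$; repetitions are allowed. An aggregation procedure uses the sample to produce a function $\hat f$, and is judged by the excess risk
\[
\cE(\hat f)=R(\hat f)-\min_{f\in F}R(f).
\]
The optimal rate of aggregation is $(\log M)/n$ in expectation, and $(\log M+x)/n$ with probability $1-e^{-x}$ \cite{Tsy,Aud,LM09,LR}.

The best known procedure is the aggregate with exponential weights. For a prior $\pi$ on $F$, uniform unless stated otherwise, and a temperature $T>0$, it is
\begin{equation}\label{eq:aew}
\tilde f^{\mathrm{AEW}}_T=\int f\,\rho_{1/T}(df),\qquad\text{where}\quad
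\rho_b(df)=\frac{e^{-bnR_n(f)}\,\pi(df)}{\int e^{-bnR_n(g)}\,\pi(dg)}.
\end{equation}

Lecu\'e and Mendelson \cite{LM13} showed that AEW is suboptimal in expectation at low temperatures, and they found two ways in which it fails in probability. With two functions and $T\lesssim\sqrt n/\log n$, the excess risk can be of order $n^{-1/2}$ with constant probability. With a large dictionary and a low temperature, it can be of order $\sqrt{(\log M)/n}$ with probability close to one. Related lower bounds are known for the progressive mixture rule \cite{Aud}, for fixed design \cite{DRZ} and for density estimation \cite{Bel}. Recently H{\o}gsgaard, Rebeschini and Wegel \cite{HRW} answered the question left open in \cite{LM13} by proving that $\E\,\cE(\tilde f_T^{\mathrm{AEW}})\le T(\log M)/(n+1)$ for $T\ge4$. They also extended the suboptimality in probability to all temperatures.

Each of these negative results concerns one formula for the weights. On the other side, the procedures known to be optimal in probability \cite{Aud,LM09,LR,Win,KRV} look at the individual predictions or losses of the functions, or at their empirical distances. Much of the appeal of AEW is that it needs none of this: one score per function is enough. It is natural to ask whether the failures above come from the formula or from the information that it uses.

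\begin{Definition}
Let $K$ divide $n$, and split the sample into $K$ consecutive blocks of equal length. A \emph{$K$-score rule} is a possibly randomized map that takes the $M\times K$ table of empirical risks of the functions on the blocks to a probability vector $w$. Its output is $f_w=\sum_jw_jf_j$.

We denote by $\psi_K(n,M,x)$ the infimum of all $r\ge0$ for which some $K$-score rule satisfies $\Pro[\cE(f_w)>r]\le e^{-x}$ for every $P$ and every dictionary of size $M$.
\end{Definition}

The $1$-score rules include empirical risk minimization, averages of the best few functions, and AEW with any prior and any temperature computed from the empirical risks.

\begin{Question}\label{qu}
What is the best rate in probability that can be reached from the empirical risks alone? How many scores per function are needed to reach the optimal rate of aggregation?
\end{Question}

Our first result shows that the second failure found in \cite{LM13} disappears when temperatures are mixed. Define
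\begin{equation}\label{eq:mix}
\bar f_T=\sum_{m=0}^\infty2^{-m-1}\,\tilde f^{\mathrm{AEW}}_{2^mT}.
\end{equation}
This is a $1$-score rule, and it does not depend on the confidence level. In the next statement $F$ may be infinite: it is any jointly measurable family of $[0,1]$-valued functions indexed by a standard Borel space.

\begin{theorema}\label{thA}
Let $T\ge768$ and let $\pi$ be any prior on $F$. For every $x>0$, with probability at least $1-e^{-x}$,
\[
R(\bar f_T)\le\inf_\rho\bigg\{\int R_n\,d\rho+\frac{T\,\KL(\rho,\pi)}{n}\bigg\}+4\sqrt{\frac xn},
\]
where the infimum is over all probability measures on $F$. In particular, for the uniform prior on $M$ functions, with probability at least $1-2e^{-x}$,
\[
\cE(\bar f_T)\le\frac{T\log M}{n}+5\sqrt{\frac xn}.
\]
\end{theorema}

The complexity of the dictionary enters at the fast rate $1/n$, although no Bernstein condition is assumed. The progressive mixture rule satisfies a bound of this form by the martingale argument of \cite{CCG}, but that rule uses all $n$ partial sums of the losses. For \eqref{eq:mix} there is no such martingale, and the proof is instead a chaining argument along the temperatures.

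The first failure found in \cite{LM13} is of a different nature. Once $M\ge\sqrt n$, it is shared by all $1$-score rules. This is part of our main result, which answers the first half of Question~\ref{qu}.

\begin{theorema}\label{thB}
There is an absolute constant $c_0$ such that, for all $n\ge1$, $M\ge2$ and $x\ge c_0$,
\[
\psi_1(n,M,x)\sim\min\bigg\{1,\ \frac{\log M}{n}+\min\Big\{\frac{Mx}{n},\sqrt{\frac xn}\Big\}\bigg\}.
\]
\end{theorema}

At a fixed confidence there are three regimes:
\[
\psi_1\sim
\begin{cases}
M/n&\text{if }2\le M\le\sqrt n,\\
1/\sqrt n&\text{if }\sqrt n\le M\le e^{\sqrt n},\\
(\log M)/n&\text{if }e^{\sqrt n}\le M\le e^n.
\end{cases}
\]
In the first, matching the best function from the scores costs as much as matching the best convex combination from the full data \cite{Tsy}. The rate is attained by weights that decay polynomially in the empirical risk. In the second, the rate does not depend on $M$. In the third, $\bar f_T$ is optimal among all aggregation procedures.

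The last theorem answers the second half of Question~\ref{qu}.

\begin{theorema}\label{thC}
There are absolute constants $c_1,c_2,c_3>0$ with the following property. Let $M\ge2$, and let $K\ge2$ divide $n$.
\begin{enumerate}
\item For every $x\ge1$ and every integer $1\le m\le K/2$,
\[
\psi_K(n,M,x)\le c_1\Big(\frac Km\Big)^2e^{2x/(K-m)}\,\frac{\log M+K+x}{n}.
\]
\item If $x\ge c_2K$, $M\ge e^{4x}$ and $n\ge e^{4x/(K-1)}\log^2M$, then
\[
\psi_K(n,M,x)\ge c_3\,e^{2x/(K-1)}\,\frac{\log M}{n}.
\]
\end{enumerate}
\end{theorema}

Put $\delta=e^{-x}$ and take $m=1$. In the range of the second part, the two bounds agree up to a factor of order $K^2$. Hence for each fixed $K$ the minimax rate is
\[
\delta^{-2/(K-1)}\,\frac{\log M}{n}.
\]
Taking instead $K=2\lceil x\rceil$ and $m=K/2$ gives the optimal rate $(\log M+x)/n$ with an absolute constant. If $K\le\eps x$ for a small $\eps$, the second part shows that this rate is missed by a factor of order at least $e^{2/\eps}$.

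Section~\ref{sec:comments} comments on these results and Section~\ref{sec:prelim} collects the tools. The remaining three sections contain the proofs. The letters $c,C,c',C'$ denote positive absolute constants, which need not be the same at each occurrence. We use $a\lesssim b$ for $a\le Cb$, and $a\sim b$ when $a\lesssim b\lesssim a$.

\section{Comments}\label{sec:comments}

The mixture in Theorem~\ref{thA} cannot be replaced by one well-chosen temperature. For $M=\lceil e^{\sqrt n}\rceil$ the theorem gives the optimal rate $n^{-1/2}$ at any fixed confidence, while AEW loses a power of $n$.

\begin{Proposition}
Let $n$ be large enough and $M=\lceil e^{\sqrt n}\rceil$. For every $T>0$ there are a distribution and a dictionary of size $M$ for which $\cE(\tilde f_T^{\mathrm{AEW}})\gtrsim n^{-2/5}$ with probability at least $1/2$.
\end{Proposition}

\begin{proof}
Let $Y=0$. If $T\ge n^{1/10}$, we argue as in \cite[Proposition 1]{HRW}. Let $f_1=0$, and let all other functions equal the positive constant with risk $n^{-2/5}/2$. Since $(M-1)e^{-\sqrt n/2}\ge1$, they receive at least half of the weight, and the claim follows.

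If $T<n^{1/10}$, let $k=\lceil n^{1/5}\rceil$ and let $X$ be uniform on $\{1,\ldots,k\}\times\{-1,1\}$. For $\sigma\in\{-1,1\}^k$ put $f_\sigma(i,\eps)=\1\{\eps=\sigma_i\}$. Let $G_i$ be the number of observations equal to $(i,1)$ minus the number equal to $(i,-1)$. Then $R(f_\sigma)=1/2$ and $2nR_n(f_\sigma)=n+\sum_i\sigma_iG_i$. Each $G_i$ has standard deviation of order $n^{2/5}$. By the Berry--Esseen and bounded differences inequalities, with probability tending to one,
\[
\min_i|G_i|\ge n^{3/20}\qquad\text{and}\qquad\sum_i|G_i|\ge4cn^{3/5}.
\]
Complete the dictionary with one constant function of risk $1/2-cn^{-2/5}$ and with copies of the function $1$. On the event above, the total weight outside the empirical minimizer is at most
\[
2ke^{-n^{1/20}}+e^{-c\sqrt n}+Me^{-n^{9/10}/2}=o(1/n).
\]
The risk of AEW is then $1/2+o(1/n)$.
\end{proof}

The reason for the lower bounds in Theorems~\ref{thB} and~\ref{thC} is that averaging helps only when the averaged functions are far apart. A single score gives no information on distances, so the best function can hide among many near-copies of a slightly worse one. With $K$ scores, a distance can be estimated from the variation of a difference of scores across blocks. This estimate has $K-1$ degrees of freedom. Accordingly, $\delta^{-2/(K-1)}$ is the order of the squared quantile of Student's distribution with $K-1$ degrees of freedom.

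The construction behind these lower bounds uses $Y=0$ and indicator functions. There, the empirical risk of $f_j$ on a block determines the whole empirical distribution of $(f_j(X),Y)$ on that block. The lower bounds therefore remain true if the rule is also given empirical variances, or empirical risks for other losses, of each function separately.

We have not optimized the constant $768$. Unlike $\bar f_T$, the rules used for the bound $Mx/n$ and for Theorem~\ref{thC} depend on $x$.

\section{Preliminary results}\label{sec:prelim}

It is convenient to multiply all risks by $n$. Put $\ell_f(Z)=(Y-f(X))^2$ and
\[
L(f)=nR_n(f),\qquad N(f)=nR(f)-L(f),\qquad d(f,g)^2=n\,\E(f(X)-g(X))^2.
\]
The quantities $R$ and $d$ always refer to $P$, even when the sample is given another law. For a probability measure $\mu$ on $F$ with mean $f_\mu=\int f\,d\mu$, expanding the square gives
\begin{equation}\label{eq:var}
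nR(f_\mu)=\int nR\,d\mu-V(\mu),\qquad
V(\mu)=\int d(f,f_\mu)^2\,\mu(df)=\frac12\iint d(f,g)^2\,\mu(df)\mu(dg).
\end{equation}

Since $|\ell_f-\ell_g|\le\min\{1,2|f-g|\}$, Bernstein's inequality shows that for fixed $f,g$, fixed signs $\eps_i$ and $t\ge1$, with probability at least $1-e^{-5t}$,
\begin{equation}\label{eq:bern}
\Big|\sum_{i=1}^n\eps_i\big[(\ell_f-\ell_g)(Z_i)-R(f)+R(g)\big]\Big|\le C\big(d(f,g)\sqrt t+t\big).
\end{equation}
We use the Berry--Esseen theorem \cite[Chapter 5]{Pet} in the following form. If $W$ is a sum of i.i.d.\ variables with values in $[-1,1]$ and has variance $\sigma^2>0$, and $G$ is Gaussian with the same mean and variance, then for every interval $A$,
\begin{equation}\label{eq:BE}
|\Pro[W\in A]-\Pro[G\in A]|\le C/\sigma.
\end{equation}

The next two lemmas involve the mutual information $I(\cdot\,;\cdot)$. The first is the usual decoupling inequality; see \cite{Cat,XR}.

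\begin{Lemma}\label{lem:dec}
Suppose that $S$ has a law $Q$ with $\KL(Q,P^n)\le x$. Let $W$ be a random element, let $f,g\in F$ be functions of $W$, and let $H\ge x+I(S;W)$. Then for $0<\lambda\le1/2$,
\[
\E[N(f)-N(g)]\le\frac H\lambda+4\lambda\,\E\,d(f,g)^2,\qquad\text{and}\qquad|\E N(f)|\le\sqrt{nH/2}.
\]
\end{Lemma}

\begin{proof}
The divergence of the law of $(S,W)$ from $P^n\otimes\mathrm{law}(W)$ equals $\KL(Q,P^n)+I(S;W)\le H$. Since $e^u\le1+u+u^2$ for $u\le1$, the variable $\exp(\lambda[N(f)-N(g)]-4\lambda^2d(f,g)^2)$ has mean at most $1$ under the product measure. The first claim follows from the Donsker--Varadhan inequality. For the second, apply the same argument to $\exp(\pm\lambda N(f)-\lambda^2n/8)$, using Hoeffding's lemma, and optimize over $\lambda>0$.
\end{proof}

For Gibbs measures there is an inequality in the opposite direction. The following is a conditional form of an observation that underlies Catoni's localization \cite{Cat} and the identity of Aminian et al.\ \cite{Ami}.

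\begin{Lemma}\label{lem:gibbs}
Let $(S,W)$ have any joint law, and suppose that $g$ has law $\rho_b$ given $(S,W)$. Given $W$, let $g'$ have the same law as $g$ and be independent of $S$. Then
\[
I(S;g\mid W)\le b\,\E[N(g)-N(g')].
\]
\end{Lemma}

\begin{proof}
Let $p(f\mid S)\in[e^{-bn},e^{bn}]$ be the density of $\rho_b$ with respect to $\pi$. The density of $g$ given $W$ is $\E[p(f\mid S)\mid W]$. By Jensen's inequality its logarithm is at least $\E[\log p(f\mid S)\mid W]$. Therefore
\[
I(S;g\mid W)\le\E\log p(g\mid S)-\E\log p(g'\mid S)=b\,\E[L(g')-L(g)],
\]
because the normalizing constants cancel. It remains to note that $\E R(g)=\E R(g')$.
\end{proof}

\section{Proof of Theorem \ref{thA}}

Set $b_m=2^{-m}/T$ and $\mu=\sum_{m\ge0}2^{-m-1}\rho_{b_m}$, so that $\bar f_T=f_\mu$. By \eqref{eq:var},
\begin{equation}\label{eq:split}
nR(\bar f_T)=\int L\,d\mu+\Gamma,\qquad\text{where}\quad\Gamma=\int N\,d\mu-V(\mu).
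\end{equation}
The main step is a bound on $\Gamma$ that involves neither $F$ nor $\pi$.

\begin{Proposition}\label{prop:key}
Let $T\ge768$ and $x>0$. If $S$ has a law $Q$ with $\KL(Q,P^n)\le x$, then $\E\,\Gamma\le4\sqrt{nx}$.
\end{Proposition}

We draw one function at each temperature and reveal the draws from hot to cold. The information in each new draw is controlled by its distance to the previous one, and these distances are paid for by $V(\mu)$. Chaining with information-theoretic bounds goes back to \cite{AB,AAV}, where the chain comes from nets or partitions of the class. Here it comes from the Gibbs measures themselves.

\begin{proof}
Given $S$, draw $g_m\sim\rho_{b_m}$ independently for $m\ge0$. Put
\[
r_m^2=\E\,d(g_m,g_{m+1})^2,\qquad v_m=\E\,d(g_m,f_\mu)^2.
\]
Then $\E V(\mu)=\sum_m2^{-m-1}v_m$ and $r_m^2\le2(v_m+v_{m+1})$. Hence
\begin{equation}\label{eq:budget}
\sum_{m\ge0}b_mr_m^2\le\frac{12}{T}\,\E V(\mu).
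\end{equation}
Let $k$ be the smallest integer $m\ge0$ with $b_m^2n\le x$.

\emph{High temperatures.} Fix $m\ge k$ and put $H=x+I(S;g_m)$. Lemma~\ref{lem:gibbs} with constant $W$, followed by the second part of Lemma~\ref{lem:dec}, gives
\[
H-x\le2b_m\sqrt{nH/2}\le H/2+b_m^2n\le H/2+x.
\]
So $H\le4x$, and another use of Lemma~\ref{lem:dec} gives
\begin{equation}\label{eq:hot}
\E N(g_m)\le\sqrt{2nx}\qquad\text{for all }m\ge k.
\end{equation}
If $k=0$ this completes the proof. Assume from now on that $k\ge1$, so that $x/b_k\le2\sqrt{nx}$.

\emph{Low temperatures.} For $m\le k$ put $H_m=x+I(S;g_m,\ldots,g_k)$. We have just seen that $H_k\le4x$. For $m<k$, Lemma~\ref{lem:dec} with $\lambda=8b_m\le1/2$ gives
\begin{equation}\label{eq:link}
\E[N(g_m)-N(g_{m+1})]\le\Delta_m,\qquad\text{where}\quad\Delta_m=\frac{H_m}{8b_m}+32b_mr_m^2.
\end{equation}
Let $W=(g_{m+1},\ldots,g_k)$, and let $g_m'$ be the copy of $g_m$ from Lemma~\ref{lem:gibbs}. The pair $(g_m',g_{m+1})$ has the same law as $(g_m,g_{m+1})$, and $x+I(S;g_m',W)=H_{m+1}\le H_m$. Thus Lemma~\ref{lem:dec} also gives $\E[N(g_{m+1})-N(g_m')]\le\Delta_m$. By the chain rule and Lemma~\ref{lem:gibbs},
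\[
H_m-H_{m+1}=I(S;g_m\mid W)\le2b_m\Delta_m=\frac{H_m}{4}+64b_m^2r_m^2.
\]
All the $H_m$ are finite because the Gibbs densities are bounded above and below. Since $b_m=2b_{m+1}$, we obtain
\[
\frac34\,\frac{H_m}{b_m}\le\frac12\,\frac{H_{m+1}}{b_{m+1}}+64b_mr_m^2.
\]
Summing over $0\le m<k$ and rearranging,
\[
\sum_{m<k}\frac{H_m}{b_m}\le\frac{2H_k}{b_k}+256\sum_{m<k}b_mr_m^2.
\]
Together with $H_k\le4x$ and \eqref{eq:budget}, this yields
\[
\sum_{m<k}\Delta_m\le\frac{x}{b_k}+64\sum_{m<k}b_mr_m^2\le2\sqrt{nx}+\frac{768}{T}\,\E V(\mu).
\]
Now \eqref{eq:hot} and \eqref{eq:link} show that $\E N(g_m)\le(2+\sqrt2)\sqrt{nx}+\E V(\mu)$ for every $m\ge0$. Averaging with the weights $2^{-m-1}$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $A=\{\Gamma>4\sqrt{nx}\}$. If $P^n(A)>e^{-x}$, then $Q=P^n(\cdot\mid A)$ satisfies $\KL(Q,P^n)\le x$, in contradiction with Proposition~\ref{prop:key}. So $P^n(A)\le e^{-x}$.

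It remains to bound the first term of \eqref{eq:split}. The function $\Phi(b)=-\log\int e^{-bL}d\pi$ is concave, $\Phi(0)=0$, and $\Phi'(b)=\int L\,d\rho_b$. Therefore
\[
\int L\,d\mu=T\sum_{m\ge0}(b_m-b_{m+1})\Phi'(b_m)\le T\,\Phi(1/T)=\inf_\rho\Big\{\int L\,d\rho+T\,\KL(\rho,\pi)\Big\}.
\]
This proves the first statement. For the second, take $\rho$ to be the point mass at a minimizer of $R$ and apply Hoeffding's inequality to that function.
\end{proof}

\section{Proof of Theorem \ref{thB}}

In this section and the next, we write $L_j$, $N_j$ and $d(j,k)$ for $L(f_j)$, $N(f_j)$ and $d(f_j,f_k)$, and we put $D_j=n\cE(f_j)$.

We start with the upper bound for small dictionaries. Let $j$ minimize the empirical risk, let $a>0$, and define
\begin{equation}\label{eq:igw}
w_k=\frac{a}{2Ma+L_k-L_j}\quad(k\ne j),\qquad w_j=1-\sum_{k\ne j}w_k\ge\frac12.
\end{equation}
Weights of this form were introduced for bandit problems by Abe and Long \cite{AL}.

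\begin{Proposition}\label{prop:small}
There is an absolute constant $\kappa\ge1$ such that, for $x\ge1$ and $a=\kappa x$, the weights \eqref{eq:igw} satisfy $\cE(f_w)\lesssim Mx/n$ with probability at least $1-e^{-x}$.
\end{Proposition}

\begin{proof}
The constants $C$ below do not depend on $\kappa$. For the analysis, number the functions so that $0=D_1\le\cdots\le D_M$. By \eqref{eq:bern} and a union bound, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:pairs}
|N_k-N_l|\le C\big(d(k,l)\sqrt{x+\log k}+x+\log k\big)\qquad\text{for all }l<k.
\end{equation}
We work on this event. Put $d_k=d(j,k)$. By \eqref{eq:pairs}, $D_k-D_j\le L_k-L_j+d_k^2/4+CMx$. Moreover $w_k(L_k-L_j)\le a$, and $V(w)\ge w_j\sum_kw_kd_k^2\ge\frac12\sum_kw_kd_k^2$. So \eqref{eq:var} gives
\begin{equation}\label{eq:small1}
n\cE(f_w)\le D_j+CMa-\frac14\sum_kw_kd_k^2.
\end{equation}

For $k<j$ let $e_k=\min_{l\le k}d_l$, and let $s^2=\sum_{k<j}e_k^2$. The sequence $e_k$ is nonincreasing, so $e_k\le s/\sqrt k$. If $2^m<j$, let $i_m$ be an index in $\{1,\ldots,2^m\}$ nearest to $j$ in the distance $d$; otherwise let $i_m=j$. Then $d(i_m,i_{m+1})\le2^{1-m/2}s$. Summing \eqref{eq:pairs} along this chain, which has at most $\lceil\log_2M\rceil$ links, gives
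\begin{equation}\label{eq:small2}
|N_j-N_{i_m}|\le C(s\sqrt x+Mx)\qquad\text{for all }m\ge0.
\end{equation}
Since $i_0=1$ and $L_j\le L_1$, we have in particular
\begin{equation}\label{eq:small3}
D_j\le N_j-N_1\le C(s\sqrt x+Mx).
\end{equation}

Next fix $k<j$ and let $m=\lceil\log_2k\rceil$, so that $i_m\le2k$ and $d(k,i_m)\le2d_k$. Using $D_k\le D_j$, then \eqref{eq:pairs} and \eqref{eq:small2},
\[
L_k-L_j\le N_j-N_k\le C\big(d_k\sqrt{x+\log k}+s\sqrt x+Mx\big).
\]
For $A,B>0$ the map $t\mapsto t^2/(A+Bt)$ increases on $[0,\infty)$. As $d_k\ge e_k$ and $e_k\sqrt{x+\log k}\le s\sqrt x$, it follows that
\begin{equation}\label{eq:small4}
\sum_kw_kd_k^2\ge\frac{as^2}{C(Ma+s\sqrt x)}.
\end{equation}
If $s\sqrt x\le Ma$, then $D_j\le CMa$ by \eqref{eq:small3}. Otherwise $D_j\le Cs\sqrt x$, while the right side of \eqref{eq:small4} is at least $c\kappa s\sqrt x$. This is at least $4D_j$ when $\kappa$ is large enough. In both cases \eqref{eq:small1} gives the result.
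\end{proof}

We turn to lower bounds. The first is standard and holds for all procedures. We include a proof for the present setting.

\begin{Lemma}\label{lem:std}
For $M\ge2$ and $x\ge3$, we have $\psi_1(n,M,x)\gtrsim\min\{1,(\log M+x)/n\}$.
\end{Lemma}

\begin{proof}
Let $X$ take each of the values $1,\ldots,k$ with probability $p$, and the value $0$ otherwise. Let the dictionary consist of the $2^k$ binary functions that vanish at $0$, repeated as needed, and let $Y=f(X)$ for a uniformly random one of these $2^k$ functions. At an unobserved point of $\{1,\ldots,k\}$, any prediction errs by at least $1/2$ with probability at least $1/2$.

Take first $k=\min\{\lfloor\log_2M\rfloor,n\}$ and $p=1/(2n)$. The expected number of such errors is at least $k/4$. So with probability at least $1/8$ there are at least $k/8$ of them, and the excess risk is at least $k/(64n)$. Take next $k=1$ and $p=\min\{x,n\}/(4n)$. The excess risk is at least $p/4$ with probability at least $(1-p)^n/2\ge e^{-x/2}/2$. Both probabilities exceed $e^{-x}$.
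\end{proof}

We describe the main construction for general $K$, since it is needed again for Theorem~\ref{thC}. Dai, Rigollet and Zhang \cite[Proposition 2.1]{DRZ} used many near-copies of a suboptimal function to dilute the exponential weight of the best one. To defeat an arbitrary rule, we randomize the copies so that the scores of the best function look like theirs.

Fix $0<2h\le p\le1/4$. Let $Y=0$ and $X=(\omega,U_1,\ldots,U_M)$, with independent coordinates. The $U_j$ are uniform on $[0,1]$. The variable $\omega$ takes the values $1,2,3$ with probabilities $p,\,p-2h,\,h$, and the value $0$ otherwise. For $J\in\{1,\ldots,M\}$ and $a_1,\ldots,a_M\in[0,1]$, define
\[
f_j=\1\{\omega=1\}+\1\{\omega=3,\,U_j\le a_j\}\quad(j\ne J),\qquad
f_J=\1\{\omega=2\}+\1\{\omega=3,\,U_J\le a_J\}.
\]
Then $R(f_J)\le p-h$ and $R(f_w)\ge p(1-w_J)^2$, so
\begin{equation}\label{eq:excess}
\cE(f_w)\ge h-2pw_J.
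\end{equation}

In block $t$, let $q_t$ be the number of observations with $\omega=3$. Let $s_t$ be the number with $\omega=2$ minus the number with $\omega=1$. Given $q=(q_t)$, let $\nu$ be the law of a vector $B\in\mathbb Z^K$ obtained by drawing $a$ uniformly from $[0,1]$ and then drawing $B_t\sim\Bin(q_t,a)$ independently. Let $\nu_s$ be the law of $B+s$. We call the pair $(q,s)$ \emph{$\theta$-hidden} if there is a probability measure $\nu'$ such that
\[
\theta\nu'\le\nu_s\qquad\text{and}\qquad\nu'\le\frac{Mh}{8p}\,\nu.
\]

\begin{Lemma}\label{lem:hide}
For every $K$-score rule and every $\theta\in(0,1]$, there are $J$ and $a_1,\ldots,a_M$ for which
\[
\Pro[\cE(f_w)\ge h/2]\ge\frac\theta2\,\Pro[(q,s)\text{ is $\theta$-hidden}].
\]
\end{Lemma}

\begin{proof}
Draw $J$ and the $a_j$ independently and uniformly. Condition on values of $\omega_1,\ldots,\omega_n$ for which $(q,s)$ is $\theta$-hidden. Multiply the table of scores by $n/K$, and subtract from each row the block counts of $\{\omega=1\}$. Given $J$, the rows are now independent. Row $J$ has law $\nu_s$ and the others have law $\nu$.

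Let $\Pro_0$ correspond to a table in which all rows have law $\nu$, and $\Pro_j$ to a table in which row $j$ has law $\nu'$ instead. Then
\[
\frac1M\sum_j\E_jw_j\le\frac{h}{8p}\,\E_0\sum_jw_j=\frac{h}{8p}.
\]
By Markov's inequality, $M^{-1}\sum_j\Pro_j[w_j\le h/(4p)]\ge1/2$. Since $\nu_s\ge\theta\nu'$, the true conditional probability that $w_J\le h/(4p)$ is at least $\theta/2$. The claim follows from \eqref{eq:excess} by averaging.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The upper bound follows from Theorem~\ref{thA}, Proposition~\ref{prop:small} and the trivial bound $\psi_1\le1$. In view of Lemma~\ref{lem:std}, it remains to prove that $\psi_1\gtrsim\min\{Mx/n,\sqrt{x/n}\}$ when $M\ge64$ and $c_0\le x\le n$.

Put $y=x/64$, and choose $c_0$ so that $y\ge66$. Use the construction with $K=1$ and
\[
u=\min\Big\{\frac M{16},\sqrt{\frac{n}{4y}}\Big\}\ge4,\qquad h=\frac{uy}{n},\qquad p=uh\le\frac14.
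\]
Note that $nh^2/p=y$. Let $\Omega=\{q\ge nh/2,\ |s|\le nh/4\}$. For $K=1$ the measure $\nu$ is uniform on $\{0,\ldots,q\}$. On $\Omega$, the supports of $\nu$ and $\nu_s$ share at least half of their points. Take $\nu'$ uniform on the common part. Since $Mh/(8p)\ge2$, the pair $(q,s)$ is $\frac12$-hidden on $\Omega$.

To bound $\Pro[\Omega]$ from below, let $\Pro'$ be the law of $(\omega_i)_{i\le n}$ when the values $1$ and $2$ both have probability $p-h$, the other probabilities being unchanged. By Chebyshev's inequality,
\[
\Pro'[\Omega^c]\le\frac{32np}{(nh)^2}+\frac4{nh}\le\frac{33}{y}\le\frac12.
\]
Bounding the divergence of one coordinate by its $\chi^2$ divergence,
\[
\KL(\Pro',\Pro)\le n\Big(\frac{h^2}{p}+\frac{h^2}{p-2h}\Big)\le3y.
\]
The data processing inequality gives $\Pro'[\Omega]\log(1/\Pro[\Omega])\le3y+\log2$, so $\Pro[\Omega]\ge e^{-6y}/4$. By Lemma~\ref{lem:hide}, every rule has, on some problem, excess risk at least $h/2$ with probability at least $e^{-6y}/16>e^{-x}$. Finally, $h\sim\min\{Mx/n,\sqrt{x/n}\}$.
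\end{proof}

\section{Proof of Theorem \ref{thC}}

The upper bound rests on the following small-ball estimate.

\begin{Lemma}\label{lem:sb}
Let $0<\eps\le1/2$. Let $W$ be a constant plus a sum of i.i.d.\ variables with values in $[-1,1]$, and suppose that $\tau=\E W\ge\eps^{-2}$. If $W_1,\ldots,W_r$ are independent copies of $W$, then
\[
\Pro\Big[\sum_{t=1}^r|W_t|\le r\eps\tau\Big]\le(C_0\eps)^r,
\]
where $C_0\ge1$ is an absolute constant.
\end{Lemma}

\begin{proof}
We first show that $\Pro[|W|\le s\tau]\le Cs$ for $s\ge\eps$. We may assume that $s\le1/2$. Let $\sigma^2$ be the variance of $W$. If $\sigma<1/\eps$, Chebyshev's inequality gives the bound $4\sigma^2/\tau^2\le4\eps^2$. Otherwise \eqref{eq:BE} gives the bound
\[
C\eps+\frac{2s\tau}{\sigma}\,e^{-\tau^2/(8\sigma^2)}\le C's.
\]
Integrating, $\E e^{-|W|/(\eps\tau)}=\int_0^\infty e^{-t}\,\Pro[|W|\le t\eps\tau]\,dt\le C\eps$. The claim follows from Markov's inequality applied to $\exp(-\sum_t|W_t|/(\eps\tau))$.
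\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thC}]
Let $L_{j,t}$ be the total loss of $f_j$ on block $t$. The quantity
\[
\hat d(j,k)=\sum_{t=1}^K\Big|L_{j,t}-L_{k,t}-\frac{L_j-L_k}{K}\Big|
\]
can be computed from the scores, and will replace the distance. Put
\[
\eps=\frac{e^{-x/(K-m)}}{2C_0},\qquad\lambda=\frac Km\Big(1+\frac4\eps\Big),\qquad H=\log M+K+x.
\]
The rule first selects $j$ to minimize $\sum_{t\le m}L_{j,t}$. It then selects $k$ to minimize $L_k-\lambda\hat d(j,k)$, and returns $\hat f=(f_j+f_k)/2$. Ties go to the smallest index. This two-step form follows the star and midpoint estimators of \cite{Aud,KRV}.

Apply \eqref{eq:bern} to all pairs of functions and to all $2^K$ sign patterns that are constant on blocks. Centering at the mean at most doubles the $\ell_1$ norm of a vector. Hence, with probability at least $1-e^{-x}/2$, the selected indices satisfy
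\begin{equation}\label{eq:C1}
\hat d(j,k)+|N_j-N_k|\le C\big(d(j,k)\sqrt H+H\big).
\end{equation}
Let $*$ be the index of a minimizer of $R$. By the choice of $k$, we have $L_k\le L_*-\lambda\hat d(j,*)+\lambda\hat d(j,k)$. On the event \eqref{eq:C1}, identity \eqref{eq:var} therefore gives
\begin{align}
2n\cE(\hat f)&=2D_j+(L_k-L_j)+(N_k-N_j)-\tfrac12d(j,k)^2\notag\\
&\le\Xi+C\lambda^2H,\qquad\text{where}\quad\Xi=2D_j+L_*-L_j-\lambda\hat d(j,*).\label{eq:C2}
\end{align}

To bound $\Xi$, put
\[
a=\frac1m\sum_{t\le m}(L_{*,t}-L_{j,t})\ge0,\qquad W_t=L_{j,t}-L_{*,t}+a,\qquad U=\sum_{t>m}|W_t|.
\]
Let $\bar W$ be the average of $W_1,\ldots,W_K$, so that $\hat d(j,*)=\sum_t|W_t-\bar W|$. Since $\sum_{t\le m}W_t=0$, we have $m|\bar W|\le\sum_{t\le m}|W_t-\bar W|$. It follows that
\[
U\le\sum_{t>m}|W_t-\bar W|+(K-m)|\bar W|\le\frac Km\,\hat d(j,*).
\]
Also $L_*-L_j=Ka-\sum_{t>m}W_t\le Ka+U$. With $\tau=D_j/K+a$, these two bounds give
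\[
\Xi\le2K\tau-4U/\eps.
\]

Condition on the first $m$ blocks. This fixes $j$, $a$ and $\tau$, and the variables $W_t$ with $t>m$ are i.i.d.\ with mean $\tau$. If $\tau<\eps^{-2}$, then $\Xi\le2K\eps^{-2}\le\lambda^2H$. If $\tau\ge\eps^{-2}$, then $\Xi>0$ requires $U<K\eps\tau/2\le(K-m)\eps\tau$. By Lemma~\ref{lem:sb}, this has probability at most $(C_0\eps)^{K-m}\le e^{-x}/2$. So \eqref{eq:C2} gives $\cE(\hat f)\lesssim\lambda^2H/n$ with probability at least $1-e^{-x}$, as claimed.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thC}]
Let $\eps_1,\eps_2\in(0,1/2)$ be absolute constants to be fixed below. We use the construction of the previous section with
\[
\gamma=\frac{\eps_1\log M}{K},\qquad\lambda=\eps_2e^{x/(K-1)},\qquad u=\gamma\lambda^2,\qquad h=\frac{Ku}{n},\qquad p=uh.
\]
The assumption on $n$ gives $p\le1/4$. Since $\log M\ge4x\ge4c_2K$, by choosing $c_2$ last we may assume that $\gamma$, $\lambda$ and $M$ exceed any given absolute constant. The constants $c,c',C$ below do not depend on $\eps_1$ or $\eps_2$.

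Let $\Omega$ be the event that $u/2\le q_t\le2u$ for all $t$, that $|s_1|\le u/16$, and that, with $\alpha=s_1/q_1\in[-1/8,1/8]$,
\[
|s_t-\alpha q_t|\le\gamma\lambda\qquad\text{for }2\le t\le K.
\]

We first bound its probability. The blocks are independent, and $q_t$ is binomial with mean $u$, so $\Pro[u/2\le q_t\le2u]\ge1/2$. Given such a value of $q_t$, the variable $s_t$ is a sum of i.i.d.\ variables with values in $\{-1,0,1\}$. Its mean lies in $[-3u,0]$, and its variance is of order $np/K=u^2$. By \eqref{eq:BE}, it falls in any given subinterval of $[-u,u]$ of length $l\ge2\gamma\lambda$ with probability at least $cl/u$. Apply this first to $s_1$, and then, conditionally on the first block, to $s_2,\ldots,s_K$. We obtain
\begin{equation}\label{eq:C3}
\Pro[\Omega]\ge c^K\lambda^{-(K-1)}.
\end{equation}

We now show that on $\Omega$ the pair $(q,s)$ is $\theta$-hidden with $\theta=\frac14(\frac34)^K$. Let $(a,B)$ be as in the definition of $\nu$, and let $\nu'$ be the law of $B+s$ conditioned on
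\begin{equation}\label{eq:C4}
3/8\le a\le5/8\qquad\text{and}\qquad|B_t-aq_t|\le\sqrt{q_t}\quad\text{for all }t.
\end{equation}
By Chebyshev's inequality this event has probability at least $\theta$, so $\theta\nu'\le\nu_s$.

For $b\in[1/4,3/4]$ and integers $0\le v\le r$ with $r\ge1$, Stirling's formula gives
\begin{equation}\label{eq:C5}
\frac{c}{\sqrt r}\exp\Big(-\frac{6(v-br)^2}{r}\Big)\le\Bin(r,b)\{v\}\le\frac{C}{\sqrt r}.
\end{equation}
Suppose that $(a,B)$ satisfies \eqref{eq:C4}, and let $v=B+s$. Then $a+\alpha\in[1/4,3/4]$ and
\[
|v_t-(a+\alpha)q_t|\le\sqrt{q_t}+\gamma\lambda\le q_t/4.
\]
Thus $0\le v_t\le q_t$ and $(v_t-(a+\alpha)q_t)^2/q_t\le2+4\gamma$. By \eqref{eq:C5},
\[
\prod_t\Bin(q_t,a)\{v_t-s_t\}\le e^{CK\gamma}\prod_t\Bin(q_t,a+\alpha)\{v_t\}.
\]
For fixed $v$, integrate over those $a$ for which $(a,v-s)$ satisfies \eqref{eq:C4}. This gives $\nu'\le\theta^{-1}e^{CK\gamma}\nu\le M^{1/4}\nu$, provided $\eps_1$ is small enough. On the other hand, $u\le e^{2x}\log M\le\sqrt M\log M$, and hence $Mh/(8p)=M/(8u)\ge M^{1/4}$. So $(q,s)$ is $\theta$-hidden.

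By Lemma~\ref{lem:hide} and \eqref{eq:C3}, for every $K$-score rule there is a problem on which
\[
\cE(f_w)\ge\frac h2=\frac{\eps_1\eps_2^2}{2}\,e^{2x/(K-1)}\,\frac{\log M}{n}
\]
with probability at least $(c'/\lambda)^{K-1}$. This probability exceeds $e^{-x}$ once $\eps_2<c'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} N. Abe and P. M. Long (1999). Associative reinforcement learning using linear probabilistic concepts. In \emph{Proceedings of the 16th International Conference on Machine Learning}.

\bibitem{Ami} G. Aminian, Y. Bu, L. Toni, M. Rodrigues and G. Wornell (2021). An exact characterization of the generalization error for the Gibbs algorithm. In \emph{Advances in Neural Information Processing Systems} \textbf{34}.

\bibitem{AAV} A. Asadi, E. Abbe and S. Verd\'u (2018). Chaining mutual information and tightening generalization bounds. In \emph{Advances in Neural Information Processing Systems} \textbf{31}.

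\bibitem{Aud} J.-Y. Audibert (2007). Progressive mixture rules are deviation suboptimal. In \emph{Advances in Neural Information Processing Systems} \textbf{20}.

\bibitem{AB} J.-Y. Audibert and O. Bousquet (2007). Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.} \textbf{8} 863--889.

\bibitem{Bel} P. C. Bellec (2014). Optimal exponential bounds for aggregation of density estimators. arXiv:1405.3907.

\bibitem{Cat} O. Catoni (2007). \emph{PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning}. IMS Lecture Notes Monograph Series \textbf{56}.

\bibitem{CCG} N. Cesa-Bianchi, A. Conconi and C. Gentile (2004). On the generalization ability of on-line learning algorithms. \emph{IEEE Trans. Inform. Theory} \textbf{50} 2050--2057.

\bibitem{DRZ} D. Dai, P. Rigollet and T. Zhang (2012). Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.} \textbf{40} 1878--1905.

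\bibitem{HRW} M. M. H{\o}gsgaard, P. Rebeschini and T. Wegel (2026). Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.

\bibitem{KRV} V. Kanade, P. Rebeschini and T. Va\v{s}kevi\v{c}ius (2022). Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461.

\bibitem{LM09} G. Lecu\'e and S. Mendelson (2009). Aggregation via empirical risk minimization. \emph{Probab. Theory Related Fields} \textbf{145} 591--613.

\bibitem{LM13} G. Lecu\'e and S. Mendelson (2013). On the optimality of the aggregate with exponential weights for low temperatures. \emph{Bernoulli} \textbf{19} 646--675.

\bibitem{LR} G. Lecu\'e and P. Rigollet (2014). Optimal learning with $Q$-aggregation. \emph{Ann. Statist.} \textbf{42} 211--224.

\bibitem{Pet} V. V. Petrov (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.

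\bibitem{Tsy} A. B. Tsybakov (2003). Optimal rates of aggregation. In \emph{Learning Theory and Kernel Machines} 303--313. Springer.

\bibitem{Win} O. Wintenberger (2017). Optimal learning with Bernstein online aggregation. \emph{Mach. Learn.} \textbf{106} 119--141.

\bibitem{XR} A. Xu and M. Raginsky (2017). Information-theoretic analysis of generalization capability of learning algorithms. In \emph{Advances in Neural Information Processing Systems} \textbf{30}.

\end{thebibliography}

\end{document}
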